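\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Friedmann branes with positive density in a regular bulk that is not Schwarzschild-anti de Sitter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $Z_2$-symmetric brane with exactly Friedmann geometry, positive tension and a perfect fluid of positive density can bound a vacuum bulk that is not Schwarzschild-anti de Sitter. The earlier example of Gergely and Maartens requires a static brane with negative density. We find such branes for each sign of the 3-curvature and every equation of state $p=(\gamma-1)\rho$ with $1\le\gamma<2$. The fluid moves relative to the Friedmann observers, and we show that in an analytic bulk this is unavoidable. For positive brane cosmological constant we obtain ever-expanding models with arbitrary momentum, and closed bouncing models, whose bulk exists and has bounded curvature in the whole region in two-way causal contact with the brane. There is also an Einstein static brane with a rotating fluid. For slow rotation its bulk is regular over arbitrarily long times, but it has no regular Killing horizon.
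\end{abstract}

\section{INTRODUCTION}

In the Randall-Sundrum scenario \cite{RS} the observed universe is a hypersurface, the brane, in a 5-dimensional vacuum spacetime, the bulk. Matter lives on the brane, and the two sides of the brane are mirror images. Cosmology in this setting rests on a version of Birkhoff's theorem. A bulk that shares the spatial symmetry of a Friedmann brane, and whose scale factor is not constant, is Schwarzschild-anti de Sitter (SAdS) \cite{MSM,BCG}. Its only imprint on the expansion is then a dark radiation term proportional to $a^{-4}$ \cite{BDEL}.

Gergely and Maartens \cite{GM} showed that a Friedmann brane need not lie in SAdS. Their bulk, which we call GM, is a product of two spaces of constant curvature. Its brane is static and has $\rho=-\lambda$, where $\lambda$ is the tension. Since attractive gravity on the brane requires $\lambda>0$, the density is negative. One might therefore expect that ordinary matter, or expansion, forces the bulk to be SAdS. We show that neither does, even when the bulk is required to be free of singularities in the causal domain of the brane.

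We take a negative bulk cosmological constant and choose units in which
\begin{equation}\label{ein}
\widetilde R_{AB}=-4\,\widetilde g_{AB}\,.
\end{equation}
Let $n^A$ be the unit normal pointing from the bulk towards the brane, and $K_{\mu\nu}=\widetilde\nabla_\mu n_\nu$ the extrinsic curvature. The $Z_2$ junction condition \cite{SMS} is
$K_{\mu\nu}=\frac12\widetilde\kappa^2[T_{\mu\nu}+\frac13(\lambda-T^\sigma{}_\sigma)g_{\mu\nu}]$. For a perfect fluid it becomes
\begin{equation}\label{K}
K_{\mu\nu}=\alpha g_{\mu\nu}+\beta u_\mu u_\nu\,,\qquad
\alpha=\alpha_0\Big(1+\frac\rho\lambda\Big),\qquad
\beta=3\alpha_0\frac{\rho+p}{\lambda}\,,
\end{equation}
where $\alpha_0=\widetilde\kappa^2\lambda/6>0$. The gravitational and cosmological constants on the brane are $\kappa^2=6\alpha_0^2/\lambda$ and $\Lambda=3(\alpha_0^2-1)$. The contracted Codazzi and Gauss equations are
\begin{gather}
\nabla^\mu T_{\mu\nu}=0\,,\label{cons}\\
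R=12(\alpha^2-1)-6\alpha\beta
=4\Lambda+\kappa^2\Big[\rho-3p-\frac\rho\lambda(\rho+3p)\Big].\label{trace}
\end{gather}

We use the following consequence of the Cauchy-Kowalevski theorem \cite{DR,SW}. If $g_{\mu\nu}$ and $K_{\mu\nu}$ are analytic and satisfy these two constraints, they are induced by exactly one analytic solution of Eq.~(\ref{ein}) in Gaussian normal coordinates near the brane. By uniqueness, each symmetry of the data extends to this local bulk. The theorem does not say how far the bulk extends, or whether it is singular. We settle that question for our solutions in Sec.~4.

\section{FRIEDMANN BRANES WITH A TILTED FLUID}

We write the Friedmann metric as $ds^2=-d\tau^2+a^2(\tau)(\sigma^2+d\Sigma^2)$, where
\begin{equation}\label{forms}
\begin{array}{lll}
K=1: & \sigma=d\psi+\frac12\cos\vartheta\,d\varphi\,, & d\Sigma^2=\frac14(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)\,,\\[2pt]
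K=0: & \sigma=dx\,, & d\Sigma^2=dx_1^2+dx_2^2\,,\\[2pt]
K=-1: & \sigma=dx\,, & d\Sigma^2=e^{2x}(dx_1^2+dx_2^2)\,.
\end{array}
\end{equation}
To treat the three cases together we set $k=\max(K,0)$ and $\nu=\max(-K,0)$. Let $t=\partial_\tau$, $H=\dot a/a$ and $\Delta=K/a^2-\dot H$. The fluid is \emph{comoving} if $u=t$, and \emph{tilted} otherwise.

In general relativity a Friedmann metric with a single perfect fluid and $\rho+p\ne0$ allows no tilt. On the brane the tracefree field equations only determine the projected bulk Weyl tensor of \cite{SMS},
\[
{\cal E}_{\mu\nu}=2\alpha\beta\,(u_\mu u_\nu+\tfrac14g_{\mu\nu})-2\Delta\,(t_\mu t_\nu+\tfrac14g_{\mu\nu})\,,
\]
so the bulk can cancel the momentum and stress of a moving fluid. The tilt decides whether the bulk is SAdS:

\begin{quote}
{\bf (I)} \emph{Consider an analytic perfect-fluid solution of Eqs.~(\ref{cons}) and (\ref{trace}) on a Friedmann brane, with $(\rho+\lambda)(\rho+p)\neq0$. If the fluid is comoving, the local analytic bulk is SAdS. If it is tilted at a point where $\Delta\ne0$, no bulk neighbourhood of that point is isometric to a part of SAdS or GM.}
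\end{quote}
Here SAdS includes all signs of the mass and of the 3-curvature, and pure anti de Sitter space.

For a comoving fluid, Eq.~(\ref{cons}) gives $p=p(\tau)$. Equation~(\ref{trace}) is then a quadratic for $\rho$ with coefficients depending only on $\tau$, so $\rho=\rho(\tau)$ by continuity. The data, and hence the bulk, have the full Friedmann symmetry. The bulk scale factor is not constant because $\alpha\neq0$, and the bulk is SAdS by \cite{BCG}.

For the second claim, let $\wedge$ denote the Kulkarni-Nomizu product of symmetric tensors, normalized so that $\frac12g\wedge g$ has unit sectional curvature. By the Gauss equation, the bulk Riemann tensor restricted to the brane is
\begin{equation}\label{gauss}
g\wedge\Big[\tfrac12\big(H^2+K/a^2-\alpha^2\big)g+\Delta\,t\otimes t-\alpha\beta\,u\otimes u\Big].
\end{equation}
In SAdS and in GM the Riemann tensor is
\begin{equation}\label{typeD}
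\tfrac12(w-1)\,\widetilde g\wedge\widetilde g-2w\,\widetilde g\wedge{\cal P}+3w\,{\cal P}\wedge{\cal P}\,,
\end{equation}
where ${\cal P}$ is the metric of the timelike 2-plane normal to the symmetry orbits. For SAdS with mass parameter $\mu$ we have $w=\mu/r^4$, and for GM $w=-1$.

Suppose that (\ref{typeD}) restricts to (\ref{gauss}). Evaluate both on $(l,l',l,l')$, where $l,l'$ span a totally null complex 2-plane tangent to the brane. All terms containing the metric vanish, leaving $w\,\varepsilon(l,l')^2=0$, where $\varepsilon$ is the area form of ${\cal P}$. Such planes span all bivectors on the brane. Hence $w\varepsilon$ restricts to zero, and $w{\cal P}$ restricts to a tensor of rank at most one. The last term of (\ref{typeD}) therefore drops out. Since $g\wedge$ is injective,
\[
\Delta\,t\otimes t-\alpha\beta\,u\otimes u+2w{\cal P}=Cg
\]
for some $C$. The left side has rank at most three, so $C=0$. Then $\Delta\,t\otimes t-\alpha\beta\,u\otimes u$ has rank at most one. This is impossible when $\Delta\alpha\beta\ne0$ and $u\neq t$, which proves (I).

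We now construct tilted solutions. Let $e$ be the unit spatial vector dual to $a\sigma$, and take
\begin{equation}
u=W(t+ve)\,,\qquad W=(1-v^2)^{-1/2},\qquad p=(\gamma-1)\rho\,,\quad 1\le\gamma<2\,,
\end{equation}
with $\rho>0$ and $v$ functions of $\tau$. All the usual energy conditions hold. For $K=1$ the fluid rotates along the Hopf circles. The Friedmann observers measure momentum density $\Pi=\gamma\rho W^2v$ and energy density $E=\rho+\Pi v$.

Since $\nabla\cdot e=2\nu/a$, Eq.~(\ref{cons}) is equivalent to $\nabla_\mu(\rho^{1/\gamma}u^\mu)=0$ together with $\dot\Pi+4H\Pi+2\nu v\Pi/a=0$. These give
\begin{equation}\label{int}
\rho^{1/\gamma}Wa^3=n_0e^{-\chi},\qquad \Pi a^4=\Pi_0e^{-\chi},\qquad \dot\chi=2\nu v/a\,,
\end{equation}
with constants $n_0>0$ and $\Pi_0$. Eliminating $\rho$, we find
\begin{equation}\label{v}
W^{2-\gamma}v=\frac{\Pi_0}{\gamma n_0^\gamma}\,a^{3\gamma-4}e^{(\gamma-1)\chi}.
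\end{equation}
The left side maps $-1<v<1$ onto the real line with positive derivative. Thus $v$ and $\rho$ are analytic functions of $a$ and $\chi$. Equation~(\ref{trace}), with $R=6(\dot H+2H^2+K/a^2)$, closes an analytic system of ordinary differential equations for $a$ and $\chi$. Every solution has a local bulk, and is tilted at all times if $\Pi_0\ne0$.

It is useful to define
\[
Q=\beta W^2v=3\alpha_0\Pi/\lambda\,,\qquad \Theta=\alpha+\tfrac13Qv=\alpha_0(1+E/\lambda)\,,
\]
and to introduce $m(\tau)$ through the generalized Friedmann equation
\begin{equation}\label{fr}
H^2=\Theta^2-1-\frac K{a^2}+\frac m{a^4}
=\frac{\kappa^2}3E\Big(1+\frac E{2\lambda}\Big)+\frac\Lambda3-\frac K{a^2}+\frac m{a^4}\,.
\end{equation}
Energy conservation and Eq.~(\ref{trace}) read
\begin{align*}
\dot\Theta&=-H\beta W^2(1+\tfrac13v^2)-2\nu Q/(3a)\,,\\
\dot H+2H^2+K/a^2&=2(\Theta^2-1)-\Theta\beta W^2(1+\tfrac13v^2)+\tfrac19Q^2(3-v^2)\,.
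\end{align*}
Differentiating Eq.~(\ref{fr}) then gives
\begin{equation}\label{mdot}
\dot m=\tfrac29a^4HQ^2(3-v^2)+\tfrac43\nu a^3\Theta Q\,.
\end{equation}
For a comoving fluid $m$ is the constant SAdS mass parameter $\mu$, and $\Delta=\alpha\beta+2\mu/a^4$.

Two cases with $K=0,1$ are explicit, taking $\chi=0$. For dust, $\rho=n_0a^{-2}(a^2+\Pi_0^2/n_0^2)^{-1/2}$. For radiation, $v$ is constant and $\rho\propto a^{-4}$. Since Eq.~(\ref{trace}) does not contain $v$, every flat or closed radiation model of \cite{BDEL} has tilted counterparts with the same $a(\tau)$ and $\rho(\tau)$, and with any speed $|v|<1$.

\section{NON-SAdS BULK WITH TILTED FRIEDMANN BRANE}

The brane data are invariant under a 4-parameter group, which is transitive on the spatial sections and includes the rotations about $e$. The bulk inherits this group, so that
\begin{equation}\label{bulk}
d\widetilde s^{\,2}=g_{ab}dx^adx^b+r^2(\sigma+{\cal A})^2+b^2d\Sigma^2 .
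\end{equation}
The Lorentzian metric $g_{ab}$, the functions $r,b$ and the 1-form ${\cal A}$ live on the 2-dimensional space of orbits. On the brane $r=b=a$ and the pull-back of ${\cal A}$ vanishes.

From now on $\nabla$ and dot products refer to $g_{ab}$. Its scalar curvature is ${\cal R}$ and its area form is $\varepsilon$, with $\varepsilon(t,n)=1$. We define
\begin{gather*}
X=d\ln r\,,\qquad Y=d\ln b-\nu{\cal A}\,,\qquad \theta=\tfrac13(X+2Y)\,,\qquad \zeta=X-Y\,,\\
d{\cal A}=(2q/r)\,\varepsilon\,,\qquad s=k\ln(r/b)\,,\qquad F=\theta\cdot\theta\,.
\end{gather*}
Thus $\theta$, $\zeta$ and $q$ measure the expansion, shear and twist of the orbits. Their Ricci eigenvalues along and across $\sigma$ are
\[
R_\parallel=2(ke^{4s}-\nu)/r^2,\qquad R_\perp=2(2ke^{2s}-ke^{4s}-\nu)/r^2 .
\]
Kaluza-Klein reduction along $\sigma$ and the warped product formulas turn Eq.~(\ref{ein}) into
\begin{align}
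\nabla\cdot X+3\theta\cdot X&=4+R_\parallel-2q^2,\label{e1}\\
\nabla\cdot Y+3\theta\cdot Y&=4+R_\perp\,,\label{e2}\\
\varepsilon_a{}^b\big[\nabla_bq+2(X_b+Y_b)q\big]&=-2\nu\zeta_a/r\,,\label{e3}\\
3\nabla_{(a}\theta_{b)}+3\theta_a\theta_b+\tfrac23\zeta_a\zeta_b&=(4+2q^2+\tfrac12{\cal R})\,g_{ab}\,.\label{e4}
\end{align}
For $K=-1$ the warp factor of the flat 2-planes is $be^x$, which is the origin of the terms in $\nu$. The definitions also imply
\begin{equation}\label{curl}
\nabla_{[a}\zeta_{b]}=-\tfrac32\nabla_{[a}\theta_{b]}=\nu q\,\varepsilon_{ab}/r\,.
\end{equation}
Equations (\ref{e1}) and (\ref{e2}) are equivalent to $\nabla\cdot\theta=T$ and $\nabla\cdot\zeta+3\theta\cdot\zeta=S$, where
\begin{equation}\label{TS}
T=4-3F+\tfrac13(R_\parallel+2R_\perp-2q^2)\,,\qquad S=R_\parallel-R_\perp-2q^2 .
\end{equation}

Let $\eta=\int d\tau/a$ be conformal time. We use null coordinates $x^\pm$ with $x^+=x^-=\eta$ and $\partial_\pm=\frac12a(t\pm n)$ on the brane. The bulk is the side $x^+\le x^-$. Where $F>0$ we put
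\[
\theta_\pm=\theta(\partial_\pm)\,,\qquad L_\pm=\partial_\pm/\theta_\pm\,,\qquad z_\pm=\zeta(L_\pm)\,.
\]
Then $L_+\cdot L_-=\varepsilon(L_+,L_-)=2/F$ and $\theta^a=\frac12F(L_+^a+L_-^a)$. Equations (\ref{e4})--(\ref{TS}) give
\[
L_\pm^aL_\pm^b\nabla_a\theta_b=-1-\tfrac29z_\pm^2\,,\qquad
L_\mp^aL_\pm^b\nabla_a\theta_b=P_\pm\equiv\frac1F\Big(T\pm\frac{4\nu q}{3r}\Big).
\]
Null directions in two dimensions are parallel, and $\theta(L_\pm)=1$. Hence $\nabla_{L_\mp}L_\pm=-P_\pm L_\pm$. Using also $\nabla_{\partial_\mp}\partial_\pm=0$, we obtain
\begin{align}
L_\pm\ln r&=1+\tfrac23z_\pm\,,\qquad\qquad L_\pm s=kz_\pm\,,\label{s1}\\
L_\pm q&=-(4+\tfrac23z_\pm)q\mp2\nu z_\pm/r\,,\label{s2}\\
L_\pm F&=F\,(P_\mp-1-\tfrac29z_\pm^2)\,,\label{s3}\\
L_\mp z_\pm&=-\tfrac32(z_++z_-)-P_\pm z_\pm+(S\mp2\nu q/r)/F\,,\label{s4}\\
L_\mp\theta_\pm&=P_\pm\theta_\pm\,.\label{s5}
\end{align}
The junction condition (\ref{K}) gives $\theta(n)=\Theta$, $\zeta(n)=Qv$ and $K(t,e)=-q=-Q$. Also $\theta(t)=H$ and $\zeta(t)=0$. The data on the brane are therefore
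\begin{equation}\label{data}
\begin{gathered}
r=a\,,\qquad s=0\,,\qquad q=Q\,,\qquad F=\Theta^2-H^2=1+\frac K{a^2}-\frac m{a^4}\,,\\
z_\pm=\frac{Qv}{\Theta\pm H}\,,\qquad \theta_\pm=\frac a2(H\pm\Theta)\,.
\end{gathered}
\end{equation}
As a check, combining the two signs in Eq.~(\ref{s2}) along the brane reproduces momentum conservation. Doing the same in Eq.~(\ref{s3}) reproduces Eq.~(\ref{mdot}).

Keep the upper signs in Eqs.~(\ref{s1})--(\ref{s3}) and both signs in Eqs.~(\ref{s4}) and (\ref{s5}). After multiplication by $\theta_\pm$, this is a closed semilinear hyperbolic system. Because there are only two independent variables, it is well posed in the direction away from the brane. From a solution we recover $g_{+-}=2\theta_+\theta_-/F$. In the gauge ${\cal A}=A\,dx^-$ the remaining functions follow from
\begin{equation}\label{rec}
\partial_+A=2q\,g_{+-}/r\,,\qquad \partial_+\ln b=\theta_+(1-\tfrac13z_+)\,,
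\end{equation}
with $A=0$ and $b=a$ on the brane.

\section{REGULARITY OF THE BULK}

For an interval $I$ of brane time, let ${\cal D}(I)$ be the triangle $x^+\le x^-$ with $x^\pm\in\eta(I)$. An event in it receives a radial light signal sent from the brane at $\eta=x^+$, and can return one that arrives at $\eta=x^-$. So ${\cal D}(I)$ is the whole region in two-way causal contact with this stretch of the brane.

We call the bulk \emph{regular over $I$} if it is an analytic solution on all of ${\cal D}(I)$ with bounded curvature. Curvature components refer to the frame made of $L_\pm$ and an orthonormal triad on the orbits. If $I$ extends to $\tau=\infty$ in finite conformal time $\eta_\infty$, then $x^-=\eta_\infty$ is the event horizon of the brane in the bulk.

Fix $\mu\ge0$ and define
\[
F_0(r)=1+\frac K{r^2}-\frac\mu{r^4}\,,\qquad \varrho(r)=\int_r^\infty\frac{dr'}{r'^2F_0(r')}\,.
\]
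Choose $r_1>0$ so that $F_0>0$ for $r\geq r_1$. For $\mu>0$, $F_0$ has a single positive zero $r_{\rm h}$, and $\varrho\to\infty$ there. The following criterion is proved in the appendix.

\begin{quote}
{\bf (II)} \emph{There is $\delta_0>0$, depending only on $K$, $\mu$ and $r_1$, with this property. Suppose that on $I$ a solution of Sec.~2 has bounded $E$, and that for some $r_*\ge r_1$ and $\delta>0$ we have $a>r_*$ and}
\begin{gather}
\max\big(a^4|Q|,\ a^4|z_\pm|,\ |m-\mu|\big)\le\delta\le\delta_0r_*^4\,,\label{c1}\\
\sup_I\varrho(a)+3\int_I\frac{\Theta\,d\tau}{aF_0(a)}<\varrho(r_*)\,.\label{c2}
\end{gather}
\emph{Then the bulk is regular over $I$. Throughout ${\cal D}(I)$ we have $r>r_*$, and the Weyl tensor is $O(r^{-7/2})$. If $I$ has an infinite end, the metric extends to the corresponding horizon with Lipschitz first derivatives.}
\end{quote}
This leads to our main result.

\begin{quote}
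{\bf (III)} \emph{Let $\lambda>0$, $1\le\gamma<2$ and $K=0,\pm1$.}

(a) \emph{Let $\Lambda>0$, and fix any $n_0>0$, $\Pi_0\ne0$ and $m_0$. For all sufficiently large $a_0$, the solution with $a=a_0$, $\chi=0$, $m=m_0$ and $H>0$ at $\tau_0$ expands forever, with $H\to\sqrt{\Lambda/3}$. Its bulk is regular over $[\tau_0,\infty)$.}

(b) \emph{Take a comoving solution with $m=\mu>0$ and $a>r_{\rm h}$ on a closed interval $I$. If $I$ is unbounded, assume that $\Lambda>0$ and that $a\to\infty$ at each infinite end. For all sufficiently small $\Pi_0\ne0$, the tilted solution with the same $n_0$ and the same initial $a$, $H$ and $\chi$ has a bulk that is regular over $I$.}

\emph{In both cases the bulk is neither SAdS nor GM, and the further conclusions of (II) hold.}
\end{quote}

To prove (a), put $H_\infty=\sqrt{\Lambda/3}$. All constants below are independent of $a_0$. As long as $H\ge H_\infty/2$, we have $|\chi|\le4/(H_\infty a_0)$. Equation~(\ref{int}) then gives $Q=O(a^{-4})$ and $E=O(a^{-3})$. By Eq.~(\ref{mdot}), $dm/da=O(a^{-2})$, so $m=m_0+O(1/a_0)$. Equation~(\ref{fr}) now gives $H^2=H_\infty^2+O(a^{-2})$. For large $a_0$ this improves the assumed bound on $H$, so the solution and all these estimates persist forever.

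We apply (II) with $\mu=0$ and $r_1=2$. Since $\Theta\pm H=\alpha_0\pm H_\infty+O(a^{-2})$ and $\alpha_0>H_\infty$, the left side of Eq.~(\ref{c1}) is bounded by a fixed $\delta$. The left side of Eq.~(\ref{c2}) is at most $C/a_0$ for some $C\ge1$, while $\varrho(r)\ge4/(5r)$. Both conditions therefore hold with $r_*=a_0/(2C)$ when $a_0$ is large.

For (b), the brane solution depends smoothly on $\Pi_0$ on any compact interval. On each infinite end we use the estimates of (a), or their time reverse, starting from a fixed large value of $a$. Equations (\ref{int}) and (\ref{mdot}) then show that the left side of Eq.~(\ref{c1}) is $O(\Pi_0)$, uniformly on $I$. The left side of Eq.~(\ref{c2}) stays bounded as $\Pi_0\to0$. We choose $r_*=r_1$ close enough to $r_{\rm h}$ to satisfy Eq.~(\ref{c2}), and then $\Pi_0$ small enough to satisfy Eq.~(\ref{c1}).

It remains to check that $\Delta\not\equiv0$, so that (I) applies. In (a), $\Delta\equiv0$ would make $R$ constant. Then $\rho$ would be constant by Eq.~(\ref{trace}), whereas $0<\rho\to0$. In (b), $\Delta$ is close to $\alpha\beta+2\mu/a^4>0$ at the initial time. By analyticity, the zeros of $\Delta$ are isolated in both cases. This proves (III).

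Case (b) includes branes with no singularity in the past or the future. Take $K=1$, $\Lambda>0$, $0<\mu<3/(4\Lambda)$ and small $n_0$. For the comoving solution, the right side of Eq.~(\ref{fr}) has a largest zero in $a$, and it is simple. The universe contracts from infinity, bounces there and expands forever. At the bounce $F_0=\Theta^2>0$, so $a>r_{\rm h}$ throughout and we may take $I=\mathbb R$. The tilted models are \emph{geodesically complete Friedmann branes of positive density, with a non-SAdS bulk that is regular in their entire causal domain.}

We turn finally to the Einstein static universe. For $K=1$, constant values of $a=a_0$, $\rho$ and $v$ solve all the brane equations provided that
\begin{equation}\label{static}
\frac6{a_0^2}=4\Lambda+\kappa^2\Big[\rho-3p-\frac\rho\lambda(\rho+3p)\Big].
\end{equation}
The speed $v$ is arbitrary. As $v\to0$ at fixed $a_0$ and $\rho$, $m$ tends to
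\[
\mu=a_0^4\Big\{\frac\Lambda3-\frac{\kappa^2}6\Big[\rho+3p+\frac\rho\lambda(2\rho+3p)\Big]\Big\}.
\]
For $\Lambda>0$ and small $\rho>0$, Eq.~(\ref{static}) has a solution and $\mu>0$.

\begin{quote}
{\bf (IV)} \emph{For $\rho>0$ and $v\ne0$ the static brane (\ref{static}) has a stationary bulk that is neither SAdS nor GM. If $\mu>0$, this bulk is regular over any prescribed finite interval once $v$ is small enough. For no $v\neq0$ does it end at a regular Killing horizon foliated by the symmetry orbits.}
\end{quote}
The first claim follows from (I), since $\Delta=1/a_0^2$. The second follows from (II) exactly as in case (b).

For the third, write the orbit metric as $-N^2(y)d\tau^2+dy^2$, where $y$ is the distance from the brane. Since $\zeta=ds$, the equation $\nabla\cdot\zeta+3\theta\cdot\zeta=S$ becomes
\[
(Nb^2r\,s')'=Nb^2r\,\big[4e^{2s}(e^{2s}-1)/r^2-2q^2\big],
\]
with $s(0)=0$ and $s'(0)=-Qv<0$. The right side is non-positive while $s\le0$. Hence $s<0$ and $Nb^2r\,s'\le-a_0^3Qv$ for all $y>0$. At a regular horizon, degenerate or not, $b$ and $r$ have finite positive limits and $\int dy/N$ diverges. The inequality would then force $s=\ln(r/b)\to-\infty$, which is a contradiction.

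\section{COMPARISON WITH RELATED SOLUTIONS}

The solution of \cite{GM} has $\rho=-\lambda$, which is the case $\alpha=0$ excluded in (I). Keresztes and Gergely \cite{KG} related it to the near-horizon geometry of a degenerate black hole, and so recovered the Birkhoff theorem in a weaker form. That theorem, like the analyses in \cite{MSM,BCG}, assumes an isotropic bulk. In our solutions the brane metric is isotropic but the bulk is not, and its curvature differs algebraically from that of both SAdS and GM. The use of squashed 3-spheres to evade Birkhoff's theorem in five dimensions is due to Bizo\'n, Chmaj and Schmidt \cite{BCS}.

Anisotropic bulks without momentum were studied in \cite{CMMS,FLSZ}. Campos et al.\ \cite{CMMS} embed a Minkowski brane in a static anisotropic bulk. Its matter has anisotropic stress, and the bulk is singular except for special parameter values. Fabbri et al.\ \cite{FLSZ} obtain a perfect fluid, but on an anisotropic brane and with density and pressure dictated by the bulk. Here the brane is exactly Friedmann and the equation of state is prescribed.

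The closest earlier work known to us is that of Guth and Nayeri \cite{GN}. They place a brane in Kerr-anti de Sitter spacetime. To first order in the angular momentum, they find a Robertson-Walker geometry with a rotating perfect fluid. Exact shells in such a bulk \cite{DRS} are squashed and carry an imperfect fluid. Our closed models keep both the round geometry and the perfect fluid exactly, because the bulk is solved for instead of being fixed in advance.

Tilted homogeneous flows go back to King and Ellis \cite{KE}. In general relativity, Coley and Tupper \cite{CT} reconciled a tilted fluid with a Friedmann metric by adding dissipative stresses. On the brane ${\cal E}_{\mu\nu}$ plays that role. Local embedding theorems have been applied to branes before \cite{SW,Coley}, and we claim no novelty for the local existence step or for the comoving half of (I). As noted in \cite{Coley}, such constructions do not guarantee a regular bulk. The regularity in (III) comes from the estimates in the appendix.

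\section{CONCLUDING REMARKS}

The negative density and the static geometry of the Gergely-Maartens brane are not needed for a non-SAdS bulk. For every 3-curvature and every $1\le\gamma<2$, there are $Z_2$-symmetric, exactly Friedmann branes with positive tension and density whose bulk is not SAdS and is regular in the causal domain of the brane. Their expansion obeys Eqs.~(\ref{fr}) and (\ref{mdot}), in which the dark radiation coefficient evolves. By (I), the tilt in these models cannot be dispensed with in an analytic bulk.

The result has definite limits. The bulk is given by a convergent evolution, not in closed form. We make no claim about the region beyond the causal domain, or about higher derivatives at its horizon. Nor have we followed the big-bang models back to $a=0$. For the static Hopf flows, (IV) shows that an eternal brane cannot have a regular bulk Killing horizon. Whether an inhomogeneous stationary flow can avoid this obstruction remains open.

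\appendix
\section{Proof of the regularity criterion}

\subsection*{Existence}

We work on the triangle over a compact subinterval of $I$, and evolve in $(x^--x^+)/2$. For small $\delta_0$, Eq.~(\ref{c1}) gives $F>0$ on the brane, so $\theta_+>0>\theta_-$ there. Equation~(\ref{s5}) preserves these signs.

The semilinear system of Sec.~3 has a unique local solution by iteration along characteristics \cite{CH}. It can be continued as long as the unknowns stay bounded and $r$ and $F$ stay away from zero.

The solution is analytic wherever it exists. Indeed, on a compact subtriangle it depends holomorphically on a small complex shift of $\eta$ in the data, and a real shift is just a translation. This gives analyticity in $\eta$, and the equations then give it in both variables. The metric reconstructed by Eq.~(\ref{rec}) is thus analytic. Near the brane it coincides with the Cauchy-Kowalevski solution, so it satisfies Eq.~(\ref{ein}) everywhere. In particular, both signs in Eqs.~(\ref{s1})--(\ref{s3}) may be used.

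Let $D=(z_+,z_-,q,s,f)$, where $f=F-F_0(r)$, and let $|D|$ be its maximum norm. Choose $\epsilon\le\frac12$ so that $|D|\le\epsilon$ and $r\ge r_1$ imply $F\ge\frac12\inf_{r\ge r_1}F_0$. In this range
\begin{equation}\label{P}
P_\pm=1+rF_0'/F_0+O(|D|)\,,\qquad rF_0'/F_0=O(r^{-2})\,,
\end{equation}
with constants depending only on $K$, $\mu$ and $r_1$.

By Eq.~(\ref{s1}), $\xi=-\ln r$ increases along both families of characteristics as they leave the brane, and $d/d\xi=-(1+\frac23z_\pm)^{-1}L_\pm$. Put $y=r^4D$. Using $rF_0'=-4(F_0-1)+2K/r^2$, Eqs.~(\ref{s1})--(\ref{s4}) become
\begin{equation}\label{y}
\begin{aligned}
\frac{dy_\pm}{d\xi}&=\tfrac32(y_\mp-y_\pm)+\ldots\,,&\qquad \frac{dy_s}{d\xi}&=-4y_s-ky_++\ldots\,,\\
\frac{dy_q}{d\xi}&=\ldots\,,& \frac{dy_f}{d\xi}&=\ldots\,.
\end{aligned}
\end{equation}
Here $y_+$ is differentiated along $L_-$ and the other components along $L_+$. Each omitted term is bounded by $C(r^{-1}+|D|)\,|y|$.

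The displayed terms cannot increase the modulus of the largest component of $y$. To use this, define the barrier
\[
\Phi(r)=2\delta\exp\big\{2C\big[r^{-1}+(r_*/r)^4\big]\big\}.
\]
For $r\ge r_*$ we have $\Phi\le B\delta$, where $B=2\exp\{2C(1+1/r_1)\}$. We require $B\delta_0\le\epsilon$. On the brane, $|y|<\Phi$ and $r>r_*$.

Suppose that there is a first level of $x^--x^+$ at which one of these two strict inequalities fails. Up to that level,
\begin{equation}\label{D}
|D|\le B\delta/r^4\le B\delta_0(r_*/r)^4\le\epsilon\,.
\end{equation}
If a component $y_i$ reaches $|y_i|=\Phi$, then Eq.~(\ref{y}) gives
\[
\frac{d|y_i|}{d\xi}\le C\big[r^{-1}+(r_*/r)^4\big]\Phi<\frac{d\Phi}{d\xi}\,.
\]
This is incompatible with $|y_i|<\Phi$ earlier on the same characteristic. So the first inequality does not fail.

For the second, put $\omega_\pm=|\theta_\pm|/(rF_0)$. By Eqs.~(\ref{s1}), (\ref{s5}) and (\ref{P}), $d\ln\omega_\pm/d\xi=O(|D|)$ along $L_\mp$. Equation~(\ref{D}) gives $\int|D|\,d\xi\le B\delta_0/4$. After decreasing $\delta_0$, we conclude that $\omega_\pm$ is within a factor 2 of its brane value $(\Theta\pm H)/(2F_0)$ at $\eta=x^\pm$. Since $|H|<\Theta$,
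\[
\partial_-\varrho(r)=(1+\tfrac23z_-)\,\omega_-\le\frac83\,\frac{\Theta}{F_0(a)}\bigg|_{\eta=x^-}.
\]
Integrating from the brane and using Eq.~(\ref{c2}), we find $\varrho(r)<\varrho(r_*)$. Hence $r>r_*$, and the second inequality does not fail either.

On the compact triangle, $r$ is bounded above by $\max a$. All the unknowns are therefore controlled, and the solution covers the triangle. Exhausting $I$ gives the solution on ${\cal D}(I)$, together with Eq.~(\ref{D}) and the bounds on $\omega_\pm$.

\subsection*{Curvature}

Constants may now depend on the brane solution. The only derivatives of $D$ that the field equations do not give algebraically are $Z_\pm=L_\pm z_\pm$. All the others are $O(r^{-4})$. Apply $L_\pm$ to Eq.~(\ref{s4}) and use $[L_\mp,L_\pm]=-P_\pm L_\pm+P_\mp L_\mp$. Since $P_\pm$ and $S$ involve only $r,s,q,F$, we get
\[
L_\mp Z_\pm=-(\tfrac32+2P_\pm)Z_\pm+O(r^{-4})\,,
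\]
and hence
\begin{equation}\label{Z}
\frac d{d\xi}\big(r^{7/2}Z_\pm\big)=O(r^{-2})\,r^{7/2}Z_\pm+O(r^{-1/2})\,.
\end{equation}

On the brane, $2t=(H+\Theta)L_++(H-\Theta)L_-$. Both coefficients are bounded above and away from zero in modulus, because $\Theta$ is bounded and $F$ is bounded below. The equations of Sec.~2 show that $\dot v$, $\dot H$ and $\dot\Theta$ are bounded and that $\dot Q=O(a^{-4})$. By Eq.~(\ref{data}), $\dot z_\pm=O(a^{-4})$, and so $Z_\pm=O(a^{-4})$ on the brane. The coefficients in Eq.~(\ref{Z}) are integrable in $\xi$ over $r\ge r_*$. Gronwall's inequality therefore gives $Z_\pm=O(r^{-7/2})$ on ${\cal D}(I)$.

The Riemann tensor of the metric (\ref{bulk}) is polynomial in $X$, $Y$, $q$, their first covariant derivatives, ${\cal R}$, $1/r$ and $e^s$. The trace of Eq.~(\ref{e4}) gives
\begin{equation}\label{R2}
{\cal R}=3T+3F+\tfrac23Fz_+z_--4q^2-8\,.
\end{equation}
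Thus the frame components of the curvature are smooth functions of $1/r$, $D$ and $Z_\pm$. At $D=Z_\pm=0$ they take their SAdS values, for which the Weyl tensor is $O(r^{-4})$. The curvature is therefore bounded, and the Weyl tensor is $O(r^{-7/2})$.

\subsection*{The horizon}

By Eq.~(\ref{c2}), the conformal time is finite at an infinite end of $I$. We treat the future end; the past end follows by time reversal. Consider a coordinate rectangle adjoining $x^-=\eta_\infty$, with $x^+$ in a compact range below $\eta_\infty$.

On this rectangle $r$, $|\theta_\pm|$ and $\Omega=-g_{+-}$ are bounded above and away from zero. The preceding bounds show that $r,s,q,F,z_\pm$ are Lipschitz, and so is ${\cal R}$ by Eq.~(\ref{R2}). Make a bi-Lipschitz change of $x^-$ so that $\Omega=1$ on one edge $x^+={\rm const}$. Integrating
\[
\partial_+\partial_-\ln\Omega=\tfrac12\Omega{\cal R}
\]
shows first that $\Omega$ is Lipschitz, and then that it is $C^{1,1}$. Equation~(\ref{s5}) and the null components of Eq.~(\ref{e4}),
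\[
\partial_\pm\theta_\pm=\theta_\pm\partial_\pm\ln\Omega-\theta_\pm^2(1+\tfrac29z_\pm^2)\,,
\]
show that $\theta_\pm$ are Lipschitz. By Eqs.~(\ref{s1}) and (\ref{s2}), $r$ and $q$ are then $C^{1,1}$.

Choose the gauge in which ${\cal A}=A\,dx^-$ vanishes on the same edge. The first of Eqs.~(\ref{rec}) shows that $A$ is $C^{1,1}$. Finally $d\ln b=\theta-\frac13\zeta+\nu{\cal A}$ is Lipschitz. All the functions in Eq.~(\ref{bulk}) thus extend to $x^-=\eta_\infty$ with Lipschitz first derivatives, and the metric is non-degenerate there. This completes the proof of (II).

\begin{thebibliography}{99}

\bibitem{RS} L Randall and R Sundrum 1999 {\em Phys. Rev. Lett.} {\bf 83} 4690

\bibitem{MSM} S Mukohyama, T Shiromizu and K Maeda 2000 {\em Phys. Rev. D} {\bf 62} 024028

\bibitem{BCG} P Bowcock, C Charmousis and R Gregory 2000 {\em Class. Quantum Grav.} {\bf 17} 4745

\bibitem{BDEL} P Bin\'etruy, C Deffayet, U Ellwanger and D Langlois 2000 {\em Phys. Lett. B} {\bf 477} 285

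\bibitem{GM} L \'A Gergely and R Maartens 2002 {\em Class. Quantum Grav.} {\bf 19} 213, gr-qc/0105058

\bibitem{SMS} T Shiromizu, K Maeda and M Sasaki 2000 {\em Phys. Rev. D} {\bf 62} 024012

\bibitem{DR} F Dahia and C Romero 2002 {\em J. Math. Phys.} {\bf 43} 5804, gr-qc/0109076

\bibitem{SW} S S Seahra and P S Wesson 2003 {\em Class. Quantum Grav.} {\bf 20} 1321, gr-qc/0302015

\bibitem{KG} Z Keresztes and L \'A Gergely 2010 {\em Class. Quantum Grav.} {\bf 27} 105009, arXiv:0712.3758

\bibitem{BCS} P Bizo\'n, T Chmaj and B G Schmidt 2005 {\em Phys. Rev. Lett.} {\bf 95} 071102

\bibitem{CMMS} A Campos, R Maartens, D Matravers and C F Sopuerta 2003 {\em Phys. Rev. D} {\bf 68} 103520, hep-th/0308158

\bibitem{FLSZ} A Fabbri, D Langlois, D A Steer and R Zegers 2004 {\em JHEP} {\bf 09} 025, hep-th/0407262

\bibitem{GN} A H Guth and A Nayeri, hep-th/0412114

\bibitem{DRS} T Delsate, J V Rocha and R Santarelli 2014 {\em Phys. Rev. D} {\bf 89} 121501, arXiv:1405.1433

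\bibitem{KE} A R King and G F R Ellis 1973 {\em Commun. Math. Phys.} {\bf 31} 209

\bibitem{CT} A A Coley and B O J Tupper 1983 {\em Astrophys. J.} {\bf 271} 1

\bibitem{Coley} A A Coley, astro-ph/0504226

\bibitem{CH} R Courant and D Hilbert 1962 {\em Methods of Mathematical Physics} vol II (New York: Interscience) ch V

\end{thebibliography}
\end{document}
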